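\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{Normal Form and Classification of Actions\\ in $\theta$-Superfield Theory of Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local structure of an arbitrary action $\int d\theta\,L(\cA,\partial_\theta\cA)$ of finitely many superfields depending on an odd time $\theta$. Near a constant solution, and with no assumption on ranks, an invertible $\theta$-local change of superfields brings $L$, up to a total derivative, to the form $V(\beta)+\Phi^*_a\partial_\theta\Phi^a-H(\Phi,\Phi^*,\xi,\partial_\theta\xi)$. Here $V$ is a nondegenerate quadratic form and $H$ is at least cubic.

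The equations of motion define a smooth supermanifold if and only if $H$ can be replaced by a solution $S(\Phi,\Phi^*)$ of the Batalin--Vilkovisky master equation. This solution is the on-shell energy. Its anticanonical class, the type of $V$ and the numbers of even and odd $\xi$ form a complete invariant of the action.

All Noether identities of such a model are found, together with their relations. Either the identities are irreducible, or they are reducible to infinite order. Explicit dependence on $\theta$ and the inverse variational problem are also treated. The results hold for smooth, real-analytic and formal Lagrangians.
\end{abstract}

\noindent PACS codes: 03.50.-z, 11.10.Ef, 11.15.-q

\section{Introduction}

The Batalin--Vilkovisky (BV) method [1] describes a gauge theory by a solution $S$ of the master equation $(S,S)=0$. Dayi [2] proposed to regard $S$ as the Hamiltonian of a motion in an odd time $\theta$. Each solution $S$ then defines a first-order superfield Lagrangian $\Phi^*_a\partial_\theta\Phi^a-S$. This is the simplest case of the AKSZ construction [3], and it underlies the superfield relation between the BV and BFV methods [4].

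Reshetnyak [5] took an arbitrary odd-time Lagrangian as the starting point and called the resulting framework $\theta$-superfield theory of fields ($\theta$-STF). The central theorem of [5] concerns the equations of motion. It states that, under smoothness and constant-rank assumptions, they reduce in suitable variables $(y,\beta,\xi)$ to the generalized normal form
\[
\partial_\theta y=\phi(y,\xi,\partial_\theta\xi,\theta),\qquad \beta=\kappa(y,\xi,\theta), \tag{1.1}
\]
and that the number of arbitrary superfields $\xi$ equals the number of independent Noether identities. The proof was postponed, and we know of no published one.

The theory was developed further by Reshetnyak [6] and by Gitman, Moshin and Reshetnyak [7]. There a Hamiltonian form is obtained on a doubled set of superfields, by a Legendre transformation that requires a nondegenerate Hessian in the velocities. The master equation enters as an additional condition, needed for conservation of the energy. These papers do not decide which odd-time actions exist up to a change of superfields, or when two of them are the same.

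Several neighbouring results are known. A homological vector field splits into a minimal and a contractible part [8], and so does a formal solution of a master equation [9]. Presymplectic structures on $Q$-manifolds, and their minimal models, give first-order Lagrangians for gauge theories [10]. In these works a homological vector field or a master action is part of the input. The view of the Darboux theorem as an equivariant Morse lemma on a supermanifold is due to Vaintrob [11]. Singularities of functions and the Morse--Bott lemma on supermanifolds are studied in [12]. In even time, the reduction of constrained systems is due to Gitman and Tyutin and to Faddeev and Jackiw [13]. Our main tool is Moser's homotopy method [14].

The purpose of this paper is to replace (1.1) by a theorem on the action itself and to classify the resulting models. We obtain the following.
\begin{enumerate}
\item Every Lagrangian without explicit $\theta$ has an off-shell normal form on the same number of superfields. No rank condition is needed (Theorem 1).
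\item The equations of motion are regular exactly when this normal form is, apart from auxiliary and pure gauge superfields, the first-order Lagrangian of a solution of the master equation (Theorem 2). The master equation is thus a consequence of regularity.
\item This solution is given by an explicit formula and is unique. Together with discrete data it classifies regular actions (Theorem 3).
\item The exact numbers of Noether identities and of their relations are found (Theorems 4 and 5). The count given in [5] is complete only when the superfields $y$ in (1.1) are absent.
\end{enumerate}

Section II fixes the notation and proves two lemmas. The normal form is derived in Sec.~III, and regular models are classified in Sec.~IV. Section V treats the identities, Sec.~VI explicit dependence on $\theta$, and Sec.~VII examples. Appendix A solves a Hamilton--Jacobi equation used in Sec.~III. Appendix B treats systems that are not given as variational.

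The conditions of the work are as follows. The number $n$ of superfields is finite, and all statements concern germs at a solution. Functions are real and belong to one of three classes, fixed throughout: smooth, analytic, or formal power series. Derivatives act from the left, and $[\ ,\ ]$ is the graded commutator. We use the implicit function theorem, Hadamard's lemma and flows of even vector fields on supermanifolds [15]. A family depending on $t\in[0,1]$ is a germ along $[0,1]\times\{0\}$; in the formal case its coefficients are smooth in $t$. A time-dependent even vector field vanishing at the origin has a flow for all $t\in[0,1]$ near the origin.

\section{Mathematical grounds}

Write the superfields as $\cA^i(\theta)=A^i+\theta\,dA^i$, where $A^i$ has parity $\varepsilon_i$ and $dA^i$ has parity $\varepsilon_i+1$. The components $(A,dA)$ are coordinates on $X=T_{odd}{\cal M}$. Let $\cO$ be the algebra of germs at the origin of $X$, and $\mm$ its maximal ideal. Put
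\[
\partial_i=\frac{\partial}{\partial A^i},\qquad \iota_i=\frac{\partial}{\partial(dA^i)},\qquad d=dA^i\partial_i .
\]
Then
\[
d^2=0,\qquad [\iota_i,d]=\partial_i,\qquad f\bigl(\cA(\theta),\partial_\theta\cA(\theta)\bigr)=f+\theta\,df . \tag{2.1}
\]
So $d$ represents $\partial_\theta$. The operator $[d,A^i\iota_i]$ is the Euler vector field of $X$. Hence the Poincar\'e lemma holds: $df=0$ implies $f=f(0)+dg$.

A Lagrangian is an even $L\in\cO$ with $L(0)=0$. Its action is the odd function $Z=\int d\theta\,L=dL$. Its Euler--Lagrange expressions are $E_i=\cE_iL$, where $\cE_i=\iota_id$. By (2.1),
\[
E_i=\iota_iZ=\partial_iL-(-1)^{\varepsilon_i}d\iota_iL,\qquad \partial_iZ=(-1)^{\varepsilon_i}dE_i . \tag{2.2}
\]
The two components of the superfield equations therefore generate the Jacobian ideal of $Z$,
\[
J=(E_i,dE_i)=(\iota_iZ,\partial_iZ).
\]
We assume that the origin is a solution, $E_i(0)=0$.

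\head{Definition 1.} An {\it admissible change} of superfields is a parity-preserving substitution $\cA'^i=F^i(\cA,\partial_\theta\cA)$ with $F^i(0)=0$ and $\|\partial_jF^i(0)\|$ invertible. Two Lagrangians are {\it equivalent}, $L\sim L'$, if $F^*Z'=Z$ for an admissible $F$. By the Poincar\'e lemma this means $F^*L'=L+dG$.

\medskip
Admissible changes are exactly the automorphisms of the germ $X$ that commute with $d$. In particular, their inverses are again local in $\theta$.

\head{Definition 2.} $L$ is {\it regular} if $J$ is generated by part of a coordinate system on $X$. The supermanifold of solutions is then denoted by $C$.

\medskip
This is the usual regularity condition of gauge theory [16], and it is invariant under equivalence. We take it as the precise form of the assumption in [5] that the solutions form a smooth surface whose codimension is the rank of the Hessian of $Z$.

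We use the following form of Nakayama's lemma. Suppose an ideal is generated by part of a coordinate system. Then it is generated by any of its elements whose linear parts span the linear parts of the whole ideal.

\head{Lemma 1} (on homotopy). {\it Let $L_t$, $t\in[0,1]$, be a family of Lagrangians with Euler--Lagrange expressions $E_{i,t}$. Suppose that
\[
\partial_tL_t=a^i_tE_{i,t}+b^i_t\,dE_{i,t}+dG_t,\qquad a^i_t\in\mm . \tag{2.3}
\]
Then $L_0\sim L_1$.}

\pf We may take $a^i_t$ of parity $\varepsilon_i$ and $b^i_t$ of parity $\varepsilon_i+1$. Integration by parts gives $\partial_tZ_t=d(u^i_tE_{i,t})$, where $u^i_t=a^i_t+(-1)^{\varepsilon_i}db^i_t\in\mm$.

The even vector field $v_t=[d,u^i_t\iota_i]$ sends $A^i$ to $u^i_t$ and $dA^i$ to $du^i_t$. It vanishes at the origin and commutes with $d$. Since $dZ_t=0$,
\[
v_tZ_t=d(u^i_t\iota_iZ_t)=\partial_tZ_t .
\]
The flow $F_t$ of $-v_t$ is therefore admissible and satisfies $F_t^*Z_t=Z_0$. \qed

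\head{Lemma 2} (on the quadratic part). {\it After a linear admissible change the superfields split into $\beta$, $k$ even $\Phi^a$, $k$ odd $\Phi^*_a$, and $\xi^\alpha$, in such a way that, up to a total derivative,
\[
L=L_2+R,\qquad L_2=V(\beta)+\Phi^*_a\,d\Phi^a,\qquad R\in\mm^3 . \tag{2.4}
\]
Here $V$ is a nondegenerate even quadratic form. The number $k$, the numbers of even and odd $\xi$, and the type of $V$ are invariant under equivalence.}

\medskip
The {\it type} of $V$ means its signature on the even $\beta$ together with the number of odd $\beta$. The latter number is even.

\pf Terms linear in $A$ are absent because $E_i(0)=0$. Terms depending on $dA$ alone are closed, hence exact. Choose linear coordinates $A=(\beta,x)$ in which the terms quadratic in $A$ form a nondegenerate $V(\beta)$.

After integration by parts, the terms of type $A\,dA$ that contain $\beta$ or $d\beta$ take the form $\ell^b\,\partial V/\partial\beta^b$, with $\ell$ linear in $dA$. We have
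\[
V(\beta)+\ell^b\,\partial V/\partial\beta^b=V(\beta+\ell)-V(\ell),
\]
and $V(\ell)$ is exact. So the admissible change $\beta'=\beta+\ell$ removes these terms.

The remaining terms can be written, by parts, as $x^j_{\rm odd}\,c_{jl}\,dx^l_{\rm even}$. Reducing the matrix $c$ to standard form of rank $k$ gives (2.4).

An admissible change preserves the locus $dA=0$, and total derivatives vanish there. So the type of $V$, which is the nondegenerate part of the Hessian of $L|_{dA=0}$, is invariant. If $r$ is the number of $\beta$, the Hessian of $Z$ at the origin has rank $(r+k\,|\,r+k)$. This determines $k$, and hence the numbers of $\xi$. \qed

From now on $\Gamma^p=(\Phi^a,\Phi^*_a)$ and $w=(\xi,d\xi)$. The number of $\xi$ is $m$, so that $n=r+2k+m$. We write $d_\xi=d\xi^\alpha\,\partial/\partial\xi^\alpha$. For even $H$ put $H_a=\partial H/\partial\Phi^a$ and $H^a=\partial H/\partial\Phi^*_a$. The antibracket with $H$ is
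\[
(H,G)=H_a\frac{\partial G}{\partial\Phi^*_a}+H^a\frac{\partial G}{\partial\Phi^a},\qquad \tfrac12(H,H)=H_aH^a . \tag{2.5}
\]

\section{Normal form of the action}

\head{Theorem 1} (on reduction of the action). {\it Every Lagrangian is equivalent to one of the form
\[
L=V(\beta)+\Phi^*_a\,d\Phi^a-H(\Gamma,\xi,d\xi),\qquad H\in\mm^3 . \tag{3.1}
\]}

\pf Start from (2.4) and put $z=(\beta,d\beta,d\Gamma)$, so that $(z,\Gamma,w)$ are coordinates on $X$. We look for a family
\[
L_t=L_2+(1-t)R-H_t(\Gamma,w),\qquad H_0=0,\quad H_t\in\mm^3, \tag{3.2}
\]
to which Lemma 1 applies. Since $H_t$ does not depend on $z$,
\[
E_{\beta,t}=\cE_\beta\bigl(L_2+(1-t)R\bigr),\qquad
E_{p,t}=\cE_p\bigl(L_2+(1-t)R\bigr)-\frac{\partial H_t}{\partial\Gamma^p}. \tag{3.3}
\]

Introduce variables $\pi_p$ with the parity of $\Gamma^p$, and consider the system
\[
E_{\beta,t}=0,\qquad dE_{\beta,t}=0,\qquad \cE_p\bigl(L_2+(1-t)R\bigr)=\pi_p . \tag{3.4}
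\]
It does not involve $H_t$. The linear parts of its left-hand sides are $\partial V/\partial\beta$, $d(\partial V/\partial\beta)$, $d\Phi^*$ and $d\Phi$. They do not depend on $t$, and they form a basis of the linear functions of $z$. So (3.4) has a unique solution $z=\zeta_t(\Gamma,\pi,w)$ vanishing at the origin. Define
\[
h_t(\Gamma,\pi,w)=R\bigl(\zeta_t(\Gamma,\pi,w),\Gamma,w\bigr).
\]
This function is even and vanishes to third order. By Statement 1 of Appendix A, the Hamilton--Jacobi equation
\[
\partial_tH_t+h_t\Bigl(\Gamma,\frac{\partial H_t}{\partial\Gamma},w\Bigr)=0,\qquad H_0=0, \tag{3.5}
\]
has an even solution $H_t\in\mm^3$. We use this solution in (3.2).

The functions $f_t=(E_{\beta,t},dE_{\beta,t},E_{p,t})$ have the linear parts listed above. Hence $(f_t,\Gamma,w)$ is a coordinate system. By (3.3) and (3.4), the surface $f_t=0$ is the graph $z=\zeta_t(\Gamma,\partial H_t/\partial\Gamma,w)$. On this graph the function
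\[
\partial_tL_t=-R-\partial_tH_t
\]
vanishes, by (3.5). Hadamard's lemma writes it as a combination of the $f_t$. The coefficients lie in $\mm^2$, because $\partial_tL_t\in\mm^3$. Lemma 1 now gives $L=L_0\sim L_1=L_2-H_1$. \qed

The velocities $d\Gamma$ are thus removed from the interaction by an actual change of variables, which converges in the analytic case.

\head{Corollary 1.} {\it For the Lagrangian (3.1) put
\[
e_a=E_{\Phi^a}=d\Phi^*_a-H_a,\qquad e^a=E_{\Phi^*_a}=d\Phi^a-H^a .
\]
Then $(\beta,d\beta,e,\Gamma,w)$ are coordinates on $X$, and
\[
Z=dV+e_ae^a-W(\Gamma,w),\qquad W=d_\xi H+\tfrac12(H,H)\in\mm^3 . \tag{3.6}
\]
Consequently
\[
J=\bigl(\beta,\ d\beta,\ e,\ \partial W/\partial\Gamma,\ \partial W/\partial w\bigr). \tag{3.7}
\]}

\pf We have $Z=dV+d\Phi^*_a\,d\Phi^a-d\Phi^aH_a-d\Phi^*_aH^a-d_\xi H$. Completing the product gives (3.6). The Jacobian ideal can be computed in any coordinates, and this gives (3.7). \qed

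\section{Generating equation. Classification of regular models}

\head{Theorem 2} (on regularity). {\it The following conditions are equivalent:

{\rm (a)} $L$ is regular;

{\rm (b)} in some, and then in every, normal form (3.1) of $L$,
\[
d_\xi H+\tfrac12(H,H)=0; \tag{4.1}
\]

{\rm (c)} $L$ is equivalent to
\[
V(\beta)+\Phi^*_a\,d\Phi^a-S(\Gamma),\qquad S\in\mm^3,\qquad (S,S)=0 . \tag{4.2}
\]
One may take $S=H|_{w=0}$.}

\pf (a)$\Rightarrow$(b). Take any normal form. In (3.7) the derivatives of $W$ lie in $\mm^2$. By Nakayama's lemma, $J=(\beta,d\beta,e)$. The derivatives of $W$ belong to this ideal and depend only on the complementary coordinates $(\Gamma,w)$. So they vanish, and $W=0$.

(b)$\Rightarrow$(c). Let $K=\xi^\alpha\iota_\alpha$. Then $N=[d_\xi,K]$ is the Euler field in $w$. The odd operator $K$ commutes with $\partial/\partial\Phi$ and anticommutes with $\partial/\partial\Phi^*$. Hence $K(H_aH^a)=-(H,KH)$, and applying $K$ to (4.1) gives
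\[
NH=d_\xi KH+(H,KH). \tag{4.3}
\]
Put $H_t=H(\Gamma,tw)$ and $G_t=\xi^\alpha(\iota_\alpha H)(\Gamma,tw)\in\mm^3$. Rescaling (4.3) gives $\partial_tH_t=d_\xi G_t+(H_t,G_t)$. Therefore the family $L_t=L_2-H_t$ satisfies
\[
\partial_tL_t=-dG_t+e^a_t\frac{\partial G_t}{\partial\Phi^a}+e_{a,t}\frac{\partial G_t}{\partial\Phi^*_a}.
\]
This is of the form (2.3), so $L_1\sim L_0=L_2-S$. Equation (4.1) at $w=0$ reads $(S,S)=0$.

(c)$\Rightarrow$(a). Here $W=0$, so $J=(\beta,d\beta,e)$ by (3.7). \qed

\head{Corollary 2.} {\it After an admissible change, the equations of a regular model are
\[
\beta(\theta)=0,\qquad \partial_\theta\Gamma^p(\theta)=(S,\Gamma^p)(\theta),\qquad \xi^\alpha(\theta)\ \mbox{arbitrary}. \tag{4.4}
\]
They have a unique solution for any $\Gamma(0)$ and $\xi(\theta)$ near the origin. Moreover $Z\in J^2$.}

\medskip
This follows from (3.6) with $W=0$. The system (4.4) sharpens (1.1): the function $\kappa$ vanishes, while $\phi$ is Hamiltonian and does not depend on $\xi$. The condition that $Z$ vanish on shell is the Lagrangian master equation imposed in [7, Eq.~(14)]. For a regular model it holds automatically.

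We now compute $S$ directly from $L$ and prove its uniqueness. Let $\delta$ be the exterior differential on $X$. It is an odd derivation, and we extend $d$ to forms by $d\delta=-\delta d$. Let $\Omega^1$ be the module of 1-forms. Introduce the Cartan form and the energy,
\[
\alpha=\delta A^i\,\iota_iL,\qquad S_E=dA^i\,\iota_iL-L .
\]
Formula (2.2) gives
\[
\delta L+d\alpha=\delta A^iE_i\in J\Omega^1 . \tag{4.5}
\]

Let $L$ be regular and written as in (2.4). By Nakayama's lemma, $J$ is generated by $E_\beta$, $dE_\beta$ and $E_\Gamma$. The ideal $J+(\xi,d\xi)$ is stable under $d$. It defines a submanifold $j:P\to X$ with coordinates $\Gamma$, on which $\beta$, $d\beta$ and $d\Gamma$ vanish to second order. So $d$ restricts to a vector field $Q$ on $P$, with $Q^2=0$ and with coefficients in $\mm^2$. Put
\[
\omega=j^*\delta\alpha,\qquad S_P=j^*S_E . \tag{4.6}
\]
At the origin $\omega$ equals $\omega_0=\delta\Phi^*_a\,\delta\Phi^a$, so it is an odd symplectic form.

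For a vector field $v$ of either parity, let $i_v$ be the derivation of forms with $i_vx=0$ and $i_v\delta x=vx$ for functions $x$. On forms, $Q=i_Q\delta-\delta i_Q$. Pulling back (4.5) to $P$ gives
\[
i_Q\omega=\delta S_P,\qquad Q\omega=0 . \tag{4.7}
\]
For the Lagrangian (4.2) one finds $\alpha=\Phi^*_a\delta\Phi^a$, $\omega=\omega_0$, $Q=(S,\,\cdot\,)$ and $S_P=S$. A transformation of $\Gamma$ that fixes the origin and preserves $\omega_0$ is called {\it anticanonical}.

\head{Theorem 3} (on classification).

{\it {\rm 1)} Let $L$ be regular, and let $L'$ be a Lagrangian of the form (4.2), with master action $S'$, that is equivalent to $L$. Then there is a diffeomorphism of germs $g:P\to{\mathbb R}^{k|k}$ with $g^*\omega_0=\omega$ and $g^*S'=S_P$.

{\rm 2)} Two Lagrangians of the form (4.2) are equivalent if and only if they have the same type of $V$, the same $k$, the same numbers of even and odd $\xi$, and master actions related by an anticanonical transformation.}

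\pf 1) Let $F^*L'=L+dG$. Then $F^*J'=J$. Subtracting (4.5) from the pull-back of its primed version, we find
\[
d\gamma_0\in J\Omega^1,\qquad \gamma_0=F^*\alpha'-\alpha-\delta G .
\]
Write $\gamma_0=\delta A^i\,p_i+\delta(dA^i)\,q_i$ and put $\gamma_1=\delta A^i\,q_i$. Then $\gamma_0+d\gamma_1=\delta A^i\,r_i$ for some functions $r_i$. The coefficient of $\delta(dA^i)$ in $d\gamma_0=d(\delta A^ir_i)$ is $-r_i$, so $r_i\in J$. Thus
\[
F^*\alpha'=\alpha+\delta G-d\gamma_1 \pmod{J\Omega^1}. \tag{4.8}
\]

Let $\rho$ be the projection of $X'$ onto the coordinates $\Gamma'$, and put $f=\rho\circ F\circ j$. For a function of $\Gamma'$, the operator $d$ agrees with $Q'=(S',\,\cdot\,)$ modulo $J'$. Hence $f^*Q'=Qf^*$. Pull (4.8) back to $P$ and apply $\delta$. With $\gamma=j^*\gamma_1$ this gives
\[
f^*\omega_0=\omega+Q\delta\gamma . \tag{4.9}
\]
The coefficients of $Q$ lie in $\mm^2$, so the forms $Q\gamma$ and $Q\delta\gamma$ vanish at the origin. Therefore all the forms $\omega_t=\omega+t\,Q\delta\gamma$ are symplectic, and $Q\omega_t=0$. In particular $f^*\omega_0$ is nondegenerate. Since $k=k'$ by Lemma 2, $f$ is a local diffeomorphism.

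Define an even vector field $v_t$ by $i_{v_t}\omega_t=Q\gamma$. It vanishes at the origin. The Lie derivative of $\omega_t$ along $v_t$ is $\delta Q\gamma=-\partial_t\omega_t$, so its flow $g_t$ satisfies $g_t^*\omega_t=\omega$. Moreover,
\[
i_{[Q,v_t]}\omega_t=[Q,i_{v_t}]\,\omega_t=Q^2\gamma=0 .
\]
So $[Q,v_t]=0$, and $g_t$ preserves $Q$.

The map $g=f\circ g_1$ therefore satisfies $g^*\omega_0=\omega$ and $g^*Q'=Qg^*$. By (4.7), $\delta(g^*S')=i_Q\omega=\delta S_P$. Both functions vanish at the origin, so they coincide.

2) Necessity follows from Lemma 2 and part 1. For sufficiency, note that $Z=dV+d\Phi^*_a\,d\Phi^a-dS$. An anticanonical transformation preserves the middle term, and two forms $V$ of the same type are related by a linear change of $\beta$. \qed

Formula (4.6) thus gives the master action of a regular model from the implicit function theorem alone. The flows used in Theorems 1 and 2 need not be computed.

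\section{Differential identities}

Let $L$ be regular. A $\theta$-local Noether identity without explicit $\theta$ has the form
\[
(a^i+b^id)E_i=0,\qquad a^i,b^i\in\cO . \tag{5.1}
\]
Higher derivatives do not occur, since $d^2=0$. As usual, identities whose coefficients lie in $J$ are trivial. The identities modulo trivial ones form a left module $\cN$ over the ring
\[
\cD=\cO_C\oplus\cO_C\,d,\qquad \cO_C=\cO/J,
\]
of on-shell differential operators in $\theta$.

To choose a complete set of identities, then a complete set of on-shell relations among them, and so on, is to choose a free resolution of $\cN$. The model is {\it irreducible} if $\cN$ is free. It is {\it reducible of finite stage} if $\cN$ has a free resolution of finite length.

For the Lagrangian (4.2) put $Q^p=(S,\Gamma^p)$ and $\epsilon^p=d\Gamma^p-Q^p$. These $\epsilon^p$ are the expressions $e^a,e_a$. Since $Q^2=0$, we have
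\[
E_{\xi^\alpha}\equiv0,\qquad d\epsilon^p+\epsilon^q\frac{\partial Q^p}{\partial\Gamma^q}\equiv0 . \tag{5.2}
\]
The second family is the familiar gauge identity of AKSZ equations; see, for example, [10]. The next theorem shows that (5.2) is complete and cannot be shortened.

\head{Theorem 4} (on Noether identities). {\it The module $\cN$ of a regular model is generated by the identities (5.2) and has a free resolution
\[
\cdots\to\cD^{2k}\to\cD^{2k}\to\cD^{m+2k}\to\cN\to0 . \tag{5.3}
\]
Every free resolution of $\cN$ has at least these ranks. If $k=0$, the model is irreducible, with $m$ identities. If $k>0$, it is not reducible of any finite stage.}

\pf Associate with (5.1) the vector field $Y=a^i\iota_i+(-1)^{\varepsilon_i}b^i\partial_i$. By (2.2), the identity says $YZ=0$, and applying $d$ to it corresponds to $Y\mapsto[d,Y]$. This description is invariant under admissible changes, so we may use (4.2).

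In the coordinates of Corollary 1 we have $Z=dV+e_ae^a$. Differentiate $YZ=0$ with respect to the normal coordinates $(\beta,d\beta,e)$ and restrict to $C$. This shows that $Y$ is tangent to $C$. Conversely, $\partial/\partial\Gamma$ and $\partial/\partial w$, taken at fixed normal coordinates, annihilate $Z$. Hence $\cN$ is the module of vector fields on $C$, with $d$ acting as $[Q+d_\xi,\,\cdot\,]$. Up to sign and order, the identities (5.2) restrict to the fields $\iota_\alpha$ and $\partial/\partial\Gamma^p$.

The fields $\iota_\alpha$ and $\partial/\partial\xi^\alpha=\pm d\cdot\iota_\alpha$ span a free $\cD$-module of rank $m$. The fields $n_p=\partial/\partial\Gamma^p$ span a complementary submodule $\cN_0$. It has the following property:

\smallskip\noindent
$(*)$ it is free over $\cO_C$ on $2k$ homogeneous elements $n_p$, and $d\cdot n_p=M_p{}^qn_q$ with $M_p{}^q\in\mm$.

\smallskip\noindent
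The condition on $M$ holds because $Q^p\in\mm^2$.

Given any module with property $(*)$, map the free $\cD$-module on generators $f_p$ onto it by $f_p\mapsto n_p$. The kernel has the $\cO_C$-basis
\[
n'_p=d\cdot f_p-M_p{}^qf_q .
\]
The element $d\cdot n'_p$ lies in the kernel. Comparing the coefficients of $d\cdot f_q$ gives
\[
d\cdot n'_p=-(-1)^{\varepsilon(M_p{}^q)}M_p{}^q\,n'_q .
\]
So the kernel again has property $(*)$. Iterating this step gives (5.3).

The map $a+b\,d\mapsto a(0)$ is a ring homomorphism $\cD\to{\mathbb R}$. It annihilates all entries of the maps between free modules in (5.3). Therefore
\[
\dim{\rm Tor}^{\cD}_0({\mathbb R},\cN)=m+2k,\qquad \dim{\rm Tor}^{\cD}_s({\mathbb R},\cN)=2k\quad(s\ge1).
\]
These dimensions bound from below the ranks in every free resolution. \qed

\section{Explicit dependence on $\theta$}

Ref.~[5] also allows $L=L^0+\theta L^1$, and allows the generators of identities to depend on $\theta$. The action $Z=dL^0+L^1$ is then an arbitrary odd function on $X$. Regularity is defined as before, through the Jacobian ideal of $Z$.

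A $\theta$-dependent change $\cA'=F_0+\theta F_1$ has components $(F_0,\ dF_0+F_1)$. So every change of coordinates on $X$ is now local in $\theta$. Such a change can move any real solution to the origin, and it need not preserve the parities of the superfields. The problem reduces to the Morse--Bott lemma (compare [12]), whose short proof we include.

\head{Theorem 5.} {\it Let $Z$ be regular, with Hessian of rank $(s|s)$. A $\theta$-dependent local change of superfields gives
\[
Z=\int d\theta\ \tfrac12\sum_{b=1}^{s}\bigl(\beta^b(\theta)\bigr)^2, \tag{6.1}
\]
with $n-s$ further superfields $\xi$ on which $Z$ does not depend. The $n-s$ identities $\delta Z/\delta\xi(\theta)\equiv0$ are independent, and they are complete when $\theta$-dependent coefficients are allowed. For a regular Lagrangian without explicit $\theta$, $n-s=m+k$.}

\pf Let the coordinates $z$ generate $J$. All derivatives of $Z$ lie in $J$ and $Z(0)=0$, so $Z\in J^2$. Its quadratic part $Z_2$ is a form in $z$, and it is nondegenerate because the derivatives of $Z$ generate $J$. Also $Z-Z_2\in\mm J^2$.

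For $Z_t=Z_2+t(Z-Z_2)$, the derivatives $\partial Z_t/\partial z$ generate $J$. Hence $\partial_tZ_t=v_tZ_t$ for a vector field $v_t$ with coefficients in $\mm J$. The flow of $-v_t$ carries $Z$ to $Z_2$.

A nondegenerate odd quadratic form can be written as $\sum_bu^bv^b$, with $u^b$ even and $v^b$ odd. Put $\beta^b(\theta)=u^b+\theta v^b$, and pair the remaining $(n-s|n-s)$ coordinates into superfields $\xi(\theta)$. This gives (6.1).

As in Theorem 4, a vector field annihilating $Z$ is, on shell, a combination of derivatives along the components of $\xi$. The operators $1,\theta,\partial_\theta,\theta\partial_\theta$ span all linear maps of the two components of a superfield. So the stated identities are complete and independent. Finally, $s=r+k$ by the proof of Lemma 2. \qed

Thus, if $\theta$-dependent changes are allowed, (1.1) holds with the superfields $y$ absent, and the count of [5] is then exact. Such changes erase the master action. It is an invariant only of models in which translations of $\theta$, that is, BRST transformations, are kept as a symmetry.

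\section{Lagrangian $\theta$-STF models}

\subsection{Natural systems}

Let $L=T(dA)-S_0(A)$. The kinetic term is a total derivative, and $k=0$. By Theorems 2 and 4, a regular system of this kind is equivalent to $V(\beta)$ and has $m$ irreducible identities. This is the situation of the ``special type'' theories of [5].

\subsection{A model that needs derivative-dependent changes}

Let $\beta,\Phi$ be even and $\Phi^*,\xi$ odd, and take
\[
L=\tfrac12(\beta-\Phi\,d\xi)^2+\Phi^*d\Phi .
\]
The admissible change $\beta'=\beta-\Phi\,d\xi$ gives (4.2) with $S=0$, so $L$ is regular.

Suppose a function $f(\beta,\Phi,\Phi^*,\xi)$ lies in $J$. Then $f(\Phi\,d\xi,\Phi,\Phi^*,\xi)=0$. Expanding to first order in $d\xi$ shows that $f$ and $\partial f/\partial\beta$ vanish at $\beta=0$. So $f$ has no linear part. The constraint on $\beta$ therefore cannot be put in the form $\beta=\kappa(y,\xi)$ of (1.1) by a point transformation.

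\subsection{Models distinguished by the master action}

The Lagrangians $\Phi^*d\Phi\mp\Phi^4$ have the same equations of motion after $\Phi^*\to-\Phi^*$. By Theorem 3 they are inequivalent, because $\Phi^4$ and $-\Phi^4$ have opposite signs. So a normal form of the equations does not determine the action.

Next take $H=\frac12\Phi^af_a{}^{bc}\Phi^*_b\Phi^*_c$ in (3.1). By Theorem 2, the model is regular exactly when $f$ satisfies the Jacobi identity. The linear part of an anticanonical transformation is a change of basis, and it preserves the cubic term of $S$. By Theorem 3, two such models are equivalent exactly when their Lie algebras are isomorphic. In particular, the classification has continuous moduli.

\subsection{Models with a degenerate velocity Hessian}

Put $u_a=d\Phi^*_a$. For any function $U(\Phi,u)\in\mm^3$ take
\[
L=\Phi^*_a\,d\Phi^a-U(\Phi,u),\qquad Z=\Bigl(u_a-\frac{\partial U}{\partial\Phi^a}\Bigr)d\Phi^a .
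\]
This model is regular. Its Hessian in the velocities is degenerate and in general not of constant rank, so the rank assumption of [5] and the Legendre transformation of [6,7] do not apply to $L$.

The manifold $P$ is given by $d\Phi=0$ and $u=\partial U/\partial\Phi$. Formula (4.6) gives
\[
\omega=\delta\Phi^*_a\,\delta\tilde\Phi^a,\qquad
\tilde\Phi^a=\Phi^a-\frac{\partial U}{\partial u_a},\qquad
S(\tilde\Phi)=U-u_a\frac{\partial U}{\partial u_a}.
\]
By Theorem 3, $L\sim\Phi^*_a\,d\tilde\Phi^a-S(\tilde\Phi)$.

\subsection{A model that is not regular}

Let $\xi$ be even and $L=\Phi^*d\Phi-\xi\Phi^3$. Then $W=\Phi^3d\xi\ne0$. The configurations $\Phi=\Phi^*=0$ with arbitrary $\xi(\theta)$ are solutions, and the Hessian of $Z$ has constant rank along them. Nevertheless, the equation $E_\xi=-\Phi^3=0$ does not follow from the other equations. So constant rank along one family of solutions cannot replace Definition 2. Theorem 1 still applies to such models.

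\section{Conclusion}

Near a constant solution, every odd-time Lagrangian without explicit $\theta$ is equivalent to (3.1). The single function $W$ in (3.6) is the obstruction to regularity. Regular Lagrangians, modulo auxiliary and pure gauge superfields, correspond one-to-one to anticanonical classes of germs of solutions of the master equation that are at least cubic. The three sectors of a regular model are compared in the table.

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
superfields & $\beta$ & $\Gamma=(\Phi,\Phi^*)$ & $\xi$\\ \hline
number & $r$ & $2k$ & $m$\\ \hline
term in $L$ & $V(\beta)$ & $\Phi^*\partial_\theta\Phi-S$ & none\\ \hline
equation & $\beta=0$ & $\partial_\theta\Gamma=(S,\Gamma)$ & none\\ \hline
identities without explicit $\theta$ & $0$ & $2k$ & $m$\\ \hline
relations at each higher stage & $0$ & $2k$ & $0$\\ \hline
identities with explicit $\theta$ & $0$ & $k$ & $m$\\ \hline
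\end{tabular}
\end{center}

The proofs are local and finite-dimensional. For fields on space-time, the implicit function theorem used in (3.4) requires Green's functions, and we make no claim about space-time locality or covariance. We have not determined the ambiguity of $H$ in the non-regular case, and we have not treated two or more odd times.

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{The Hamilton--Jacobi equation}

\head{Statement 1.} {\it Let $x^p$ and $\pi_p$ have parity $\varepsilon_p$, and let $w$ be parameters. Let $h_t(x,\pi,w)$, $t\in[0,1]$, be even and vanish to third order at the origin. Then the equation
\[
\partial_tH_t+h_t(x,\partial H_t/\partial x,w)=0,\qquad H_0=0,
\]
has an even solution $H_t(x,w)$ for $t\in[0,1]$ that vanishes to third order.}

\pf We use the method of characteristics. Solve
\[
\dot x^p=(-1)^{\varepsilon_p}\frac{\partial h_t}{\partial\pi_p},\qquad
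\dot\pi_p=-\frac{\partial h_t}{\partial x^p},\qquad x_0=y,\quad \pi_0=0 . \tag{A.1}
\]
The right-hand sides vanish to second order. So the solution exists for $t\in[0,1]$ and $(y,w)$ near the origin, and both $x_t-y$ and $\pi_t$ vanish to second order. In particular, $(y,w)\mapsto(x_t,w)$ is invertible. Define $H_t$ by
\[
H_t(x_t,w)=\int_0^t\bigl(\dot x^p\pi_p-h\bigr)\,dt' . \tag{A.2}
\]
It is even and vanishes to third order.

Let a prime denote the even derivation $\eta^q\partial/\partial y^q$, where $\eta^q$ are auxiliary constants of parity $\varepsilon_q$. Equations (A.1) give
\[
\bigl(\dot x^p\pi_p-h\bigr)'=\frac{d}{dt}\bigl(x'^p\pi_p\bigr).
\]
Applying the prime to (A.2) gives $x'^p\,\partial H_t/\partial x^p=x'^p\pi_p$. Hence $\partial H_t/\partial x^p=\pi_p$ along the solution. Differentiating (A.2) in $t$ now gives $\partial_tH_t=-h_t$. \qed

\section{ODE with the odd operator $\partial_\theta$}

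The appendix of [5] states the reduction theorem for systems that need not be variational. A system without explicit $\theta$ that has the origin as a solution is a $d$-stable ideal $I\subset\mm$. We call it regular if $I$ is generated by part of a coordinate system. Part 1 below is a version of the decomposition theorem for homological vector fields [8]. Part 2 solves the inverse variational problem.

\head{Statement 2.} {\it Let $I$ be regular.

{\rm 1)} After an admissible change, the superfields split into $(\beta,y,\xi)$ with
\[
I=\bigl(\beta,\ d\beta,\ dy^p-Q^p(y)\bigr),\qquad Q^p\in\mm^2,\qquad Q^2=0, \tag{B.1}
\]
where $Q=Q^p\partial/\partial y^p$.

{\rm 2)} The ideal $I$ is the ideal $J$ of some Lagrangian if and only if the number of odd $\beta$ is even and $Q$ preserves an odd symplectic form.}

\pf 1) Let $I_1$ be the space of linear parts of elements of $I$. Choose homogeneous $\beta\in I$ whose linear parts give a basis of the image of $I_1$ modulo the $dA$. Complete them by linear forms in $A$ to an admissible set $(\beta,y,\xi)$. These forms can be chosen so that $I_1$ is spanned by $\beta$, $d\beta$ and $dy$. The implicit function theorem gives
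\[
I=\bigl(\beta,\ d\beta,\ dy-\phi(y,w)\bigr),\qquad \phi^p\in\mm^2 .
\]
On $\cO/I$ the operator $d$ acts as $D=d_\xi+\phi$, where $\phi=\phi^p\partial/\partial y^p$, and $D^2=0$.

With $K$ and $N$ as in Theorem 2, we have $[K,D]=N+[K,\phi]$. Since $[D,[K,D]]=0$, it follows that $[N,D]=[D,[K,\phi]]$. Put
\[
D_t=d_\xi+\phi^p(y,tw)\frac{\partial}{\partial y^p},\qquad
G_t=\xi^\alpha(\iota_\alpha\phi^p)(y,tw)\frac{\partial}{\partial y^p}.
\]
Rescaling gives $\partial_tD_t=[D_t,G_t]$. So the flow $g_t$ of $G_t$ satisfies $g_1^*D_1=D_0\,g_1^*$. The functions $\tilde y=(g_1^*)^{-1}y$ agree with $y$ to first order and obey $D\tilde y=\phi(\tilde y,0)$. Replacing $y$ by $\tilde y$ gives (B.1) with $Q=\phi|_{w=0}$.

2) Suppose the two conditions hold. By the odd Darboux theorem [17], an odd symplectic form equals $\omega_0$ in suitable local coordinates. The Poincar\'e lemma then gives $Q=(S,\,\cdot\,)$ with $S\in\mm^3$. From $Q^2=0$ we get $(S,S)=0$. The first condition allows us to choose a nondegenerate $V(\beta)$, and the Lagrangian (4.2) has $J=I$.

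Conversely, let $I=J$. Theorem 2 gives a second presentation (B.1), with $\Gamma$ in place of $y$ and $Q'=(S,\,\cdot\,)$. The number of odd $\beta$ is determined by $I_1$, and it is even because $V$ is nondegenerate.

Restrict the functions $\Gamma$ to the solutions with $\xi=d\xi=0$ in the first presentation. This defines a map from $y$-space to $\Gamma$-space that intertwines $Q$ and $Q'$. Both $y$ and $\Gamma$ give bases of the $d$-cohomology of $\mm/(I+\mm^2)$, so the map is a local diffeomorphism. The pull-back of $\omega_0$ is the required form. \qed

\begin{center}{\large\bf References}\end{center}
\begin{enumerate}
\item I.A. Batalin and G.A. Vilkovisky, Phys. Lett. B 102 (1981) 27; Phys. Rev. D 28 (1983) 2567.
\item \"O.F. Dayi, Mod. Phys. Lett. A 4 (1989) 361; Solution of the master equation in terms of the odd time formulation, hep-th/9207052.
\item M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, Int. J. Mod. Phys. A 12 (1997) 1405, hep-th/9502010.
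\item M.A. Grigoriev and P.H. Damgaard, Phys. Lett. B 474 (2000) 323.
\item A.A. Reshetnyak, General superfield quantization method. I. Lagrangian formalism of $\theta$-superfield theory of fields, hep-th/0210207.
\item A.A. Reshetnyak, General superfield quantization method. II. General superfield theory of fields: Hamiltonian formalism, hep-th/0303262.
\item D.M. Gitman, P.Yu. Moshin and A.A. Reshetnyak, Local superfield Lagrangian BRST quantization, J. Math. Phys. 46 (2005) 072302, hep-th/0507160.
\item M. Kontsevich, Deformation quantization of Poisson manifolds, I, q-alg/9709040;\\
A. Kotov, C. Laurent-Gengoux and V. Salnikov, Normal forms of $\mathbb Z$-graded $Q$-manifolds, arXiv:2212.05579.
\item H. Kajiura, Noncommutative homotopy algebras associated with open strings, math/0306332;\\
S.A. Merkulov, Wheeled pro(p)file of Batalin--Vilkovisky formalism, arXiv:0804.2481.
\item K. Alkalaev and M. Grigoriev, Frame-like Lagrangians and presymplectic AKSZ-type sigma models, arXiv:1312.5296;\\
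I. Dneprov, M. Grigoriev and V. Gritzaenko, Presymplectic minimal models of local gauge theories, arXiv:2402.03240.
\item A. Vaintrob, Darboux theorem and equivariant Morse lemma, J. Geom. Phys. 18 (1996) 59.
\item V. Serganova and A. Weintrob, Simple singularities of functions on supermanifolds, Math. Scand. 64 (1989) 251;\\
V. Zakharevich, Localization and stationary phase approximation on supermanifolds, arXiv:1701.01183.
\item D.M. Gitman and I.V. Tyutin, Quantization of Fields with Constraints (Springer, Berlin, 1990);\\
L. Faddeev and R. Jackiw, Phys. Rev. Lett. 60 (1988) 1692.
\item J. Moser, Trans. Amer. Math. Soc. 120 (1965) 286.
\item F.A. Berezin, Introduction to Superanalysis (Reidel, Dordrecht, 1987);\\
D.A. Leites, Russian Math. Surveys 35 (1980) No.~1, 1;\\
V.N. Shander, Funct. Anal. Appl. 14 (1980) 160.
\item M. Henneaux and C. Teitelboim, Quantization of Gauge Systems (Princeton University Press, 1992).
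\item A. Schwarz, Geometry of Batalin--Vilkovisky quantization, Comm. Math. Phys. 155 (1993) 249.
\end{enumerate}

\end{document}
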